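# Selection with polynomial tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the selection of order statistics of $n$ distinct real numbers by decision trees that may test the sign of any polynomial. The $k$-th largest number, in particular the median, can be found with $n-1+\lceil\log_2 n\rceil$ tests. For fixed $k$, the $k$ largest numbers can be found in order with $n+O(1)$ tests, which matches Rabin's lower bound for the maximum alone. Thus the classical lower bounds for comparisons, linear tests and median tests do not extend to polynomial tests.

---

In 1964 Kislitsyn proved that exactly $n-2+\lceil\log n\rceil$ comparisons are needed to find the two largest of $n$ numbers [Kn, §5.3.3]. (All logarithms are to base 2.) In 1972 Rabin [R] showed that the maximum still needs $n-1$ tests when a test may ask for the sign of an arbitrary polynomial in the input; see also [MPR]. Fussenegger and Gabow [FG] extended the other classical bounds to linear tests. With such tests, finding the $k$ largest numbers in order takes at least
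$$n-k+\log\big(n(n-1)\cdots(n-k+2)\big)$$
steps, and finding the median takes at least $3n/2-O(\log n)$. With comparisons alone the median takes $(2+\varepsilon)n$ steps or more [DZ].

In 1989 Yao [Y] took up the question of whether nonlinear tests can do better. He showed that the quadratic tests "is $x_a$ the median of $x_a,x_b,x_c$?" cannot: the cost of the $k$ largest remains $n-2+\lceil\log n\rceil$ for $k=2$, and $n+(k-1)\log n+O(1)$ for fixed $k\ge3$. Ting [T] studied tests that are arbitrary products of differences. With randomization and a small probability of error, such tests find the maximum in $O(\log^2n)$ steps [TY]; see [Ku] for inputs with ties. For deterministic trees, Grigoriev [G] showed that a point can be located among $N$ sign cells with $O(\log N)$ polynomial tests, which for orderings gives $O(n\log n)$. As far as we know, it has remained open whether polynomial tests can beat the lower bounds of the first paragraph, even for $k=2$.

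We show that they can, and that Rabin's bound is essentially the only obstruction. Let $V_k(n)$ be the least depth of a polynomial decision tree that finds the index of the $k$-th largest of $n$ distinct real numbers. Let $W_k(n)$ be the least depth needed to find the indices of the $k$ largest, in order. We prove that
$$n-1-\log(n-1)\ \le\ V_k(n)\ \le\ n-1+\lceil\log n\rceil\qquad(1\le k\le n),$$
and that, for all sufficiently large $n$,
$$n-1\ \le\ W_k(n)\ \le\ n+4+\lceil\log k\rceil\qquad(2\le k\le n^{1/5}).$$
The upper bounds are new, and the lower bounds come from known arguments.

The method is to distinguish two kinds of information about the input. The first kind is locally constant on a compactification of the space of inputs, and we call it *latent*. One bit of latent information can be obtained with one test, however complicated its definition. The second kind consists of the left-right orientations of tight clusters of the numbers, of which there are at most $n-1$.

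In section 1 we define latent functions. In section 2 we show that $n-1$ explicit tests make the whole ordering latent, and we deduce the bound for $V_k(n)$. In section 3 we construct tests that find the orientation of a cluster whose members are unknown.

In section 4 we prove the bound for $W_k(n)$. The difficulty is to learn the names of the winners without spending tests on them. On the hardest inputs most outcomes are predictable, so we multiply the tests by latent signs that carry the names in an error-correcting code. If too many predictions fail, then a large cluster has been eliminated, and there are tests to spare.

In section 5 we show that the exponential lower bound of Grigoriev, Karpinski and Yao [GKY], on the size of trees of fixed degree for the maximum, fails when the degree is unrestricted. Two auxiliary proofs are deferred to an appendix.

As in [TY], the inputs are distinct and only the number of tests is counted. We do not estimate the degrees of our tests, and we make no claim about tests of bounded degree.

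## 1. Latent functions

Let $n\ge3$, let $[n]=\{1,\dots,n\}$, and put $\ell=\lceil\log n\rceil$. Let $U\subset\mathbf R^n$ be the set of points with distinct coordinates. A *test* returns the sign, $+$, $0$ or $-$, of a real polynomial at the input $x\in U$. The *state* at a node of a decision tree is the set of inputs that reach that node. Empty states are discarded.

A rational function $p/q$ is *regular* if $q$ has no zeros on $U$. It may be used as a test, since it has the sign of $pq$.

For $a,b,c\in[n]$ with $a\ne b$, put
$$\rho_{abc}(x)=\frac{x_c-x_a}{x_b-x_a},\tag{1.1}$$
regarded as a point of the circle $\mathbf R\cup\{\infty\}$. These ratios define a map $\rho$ from $U$ to a product of circles. Let $M$ be the closure of its image, a compact space. It is a real version of the compactifications of configuration spaces in [FM] and [S], but we use only its definition. Two sequences in $U$ are *twins* if their images converge to the same point of $M$.

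**1.2. Definition.** Let $X\subset U$. A function $h$ from $X$ to a finite set is *latent* on $X$ if the closures in $M$ of the sets $\rho(h^{-1}(v))$ are pairwise disjoint. Equivalently, if $h$ is constant along each of two twins in $X$, then the two constants agree.

The following properties are immediate from the description by twins.

* Constants are latent, and so are restrictions of latent functions.
* Any function of finitely many latent functions is latent.
* If $h$ is latent on $X$, and $g$ is latent on each level set of $h$, then $g$ is latent on $X$.

**1.3. Example.** The sign of $x_1-x_2$ is not latent on $U$, since $\rho(-x)=\rho(x)$. For $n=3$ the index of the median is not latent on $U$ either, since $(0,1/\nu,1)$ and $(0,-1/\nu,1)$ are twins.

The next lemma is the usual method of separating sets on a compact model (*cf.* [ABR]).

**1.4. Lemma.** *Let $h$ be a real-valued latent function on $X$, and let $\varepsilon>0$. There is a regular function $g$ with $|g-h|<\varepsilon$ on $X$.*

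*Proof.* By Tietze's theorem, $h=\bar h\circ\rho$ for a continuous function $\bar h$ on $M$. The functions $1/(1+\rho_{abc}^2)$ and $\rho_{abc}/(1+\rho_{abc}^2)$ are continuous on $M$, separate its points, and are regular on $U$. Apply the Stone–Weierstrass theorem. ∎

**1.5. Corollary.** *Let $X$ be a state.*

(i) *A latent function with at most $N$ values can be determined with $\lceil\log N\rceil$ tests.*

(ii) *If $h:X\to\{\pm1\}$ is latent and $f$ is regular, then there is a single test with outcome $h\cdot\operatorname{sgn}f$ on $X$.*

*Proof.* By Lemma 1.4, a latent function with values $\pm1$ is the sign on $X$ of a regular function. This gives (ii). For (i), apply it to each bit of a binary code for the values. ∎

In case (i) we say that we *read* the function. It is then constant on each of the resulting states.

## 2. Functions of the ordering

The *ordering* of $x\in U$ is the permutation that sorts its coordinates. For $2\le p\le n$ consider the regular function
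$$L_p(x)=\sum_{c<p}\frac1{x_p-x_c}.\tag{2.1}$$

**2.2. Proposition.** *The ordering is latent on every subset of $U$ on which the signs of $L_2,\dots,L_n$ are constant.*

*Proof.* Suppose that $x$ and $y$ are twins in such a set, with constant but different orderings. We suppress the index of the sequences, and all statements about signs refer to large values of this index.

Let $p$ be the least integer such that the first $p$ coordinates of $x$ and of $y$ are ordered differently. After passing to subsequences, there is a fixed $b<p$ such that $x_b$ is nearest to $x_p$ among $x_1,\dots,x_{p-1}$. For $c<p$ the ratios
$$\xi_c=\frac{x_c-x_p}{x_b-x_p},\qquad \eta_c=\frac{y_c-y_p}{y_b-y_p}$$
have a common limit $\zeta_c\in\mathbf R\cup\{\infty\}$. We have $|\zeta_c|\ge1$ and $\zeta_b=1$. By the minimality of $p$, the differences
$$x_c-x_b=(\xi_c-1)(x_b-x_p),\qquad y_c-y_b=(\eta_c-1)(y_b-y_p)$$
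have the same sign.

Suppose first that $x_b-x_p$ and $y_b-y_p$ have opposite signs. Then every finite $\zeta_c$ must equal $1$. Hence both
$$(x_p-x_b)L_p(x)=\sum_{c<p}1/\xi_c\qquad\text{and}\qquad (y_p-y_b)L_p(y)=\sum_{c<p}1/\eta_c$$
tend to the number of finite $\zeta_c$, which is positive. So $L_p(x)$ and $L_p(y)$ are nonzero and of opposite signs, a contradiction.

Suppose next that $x_b-x_p$ and $y_b-y_p$ have the same sign. If $\zeta_c$ is finite, then $x_c-x_p$ and $y_c-y_p$ have the same sign, because $\zeta_c\ne0$. If $\zeta_c=\infty$, then they have the signs of $x_c-x_b$ and $y_c-y_b$ respectively, and these agree. So the first $p$ coordinates are ordered in the same way, again a contradiction. ∎

**2.3. Theorem.** *Every function of the ordering with at most $N$ values can be computed with $n-1+\lceil\log N\rceil$ polynomial tests.*

*Proof.* Test $L_2,\dots,L_n$, and then read the function. ∎

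For instance, any fixed number of order statistics can be found together with $n+O(\log n)$ tests. In the other direction we have the following form of Rabin's theorem, which is proved in the Appendix.

**2.4. Proposition.** *If $2^v$ is the largest power of $2$ dividing $\binom{n-1}{k-1}$, then $V_k(n)\ge n-1-v$. In particular $W_k(n)\ge V_1(n)\ge n-1$.*

A prime power dividing $\binom{n-1}{k-1}$ is at most $n-1$. So we obtain the first result of the introduction.

**2.5. Corollary.** *For $1\le k\le n$,*
$$n-1-\log(n-1)\le V_k(n)\le n-1+\lceil\log n\rceil.\qquad∎$$

## 3. Clusters

For $S\subset[n]$ with $|S|\ge2$, put
$$\omega_S(x)=\min\{|\rho_{abc}(x)|:\ a,b\in S,\ a\ne b,\ c\notin S\},$$
with $\omega_{[n]}=\infty$. This function extends continuously to $M$, with values in $[0,\infty]$.

If $\omega_S(x)>1$, then $S$ is an interval in the ordering of $x$. Two such sets $S,T$ are nested or disjoint. Indeed, indices $a\in S\cap T$, $b\in S\setminus T$, $c\in T\setminus S$ would give both $|\rho_{abc}|>1$ and $|\rho_{abc}|<1$. Hence there are at most $n-1$ such sets.

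We begin by finding a threshold that no $\omega_S$ comes close to. This costs many tests only when few sets lie above the threshold.

**3.1. Proposition.** *There is a decision tree in which every leaf carries an integer $i$, $0\le i\le n-2$, with the following properties.*

(i) *The leaf has depth at most $2\lfloor\log(i+1)\rfloor+1$.*

(ii) *For every $x$ reaching the leaf, exactly $n-1-i$ sets have $\omega_S(x)>2i+3$, and all the others have $\omega_S(x)<2i+2$.*

*Proof.* Let $w_1\ge w_2\ge\cdots$ be the values $\omega_S$ in decreasing order. They are continuous on $M$, with $w_1=\infty$ and $w_n\le1$. For $0\le i\le n-3$, Lemma 1.4 gives a regular function $P_i$ that is positive where $w_{n-1-i}\ge2i+4$ and negative where $w_{n-1-i}\le2i+3$. Put $P_{-1}=-1$, and $P_i=1$ for $i\ge n-2$.

If $P_{i-1}(x)<0\le P_i(x)$, then $0\le i\le n-2$, and
$$w_{n-1-i}>2i+3,\qquad w_{n-i}<2i+2.$$
This is (ii).

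To find such an $i$, test $P_{2^t-2}$ for $t=1,2,\dots$ until a nonnegative value appears. Then bisect between $2^{t-1}-2$ and $2^t-2$, keeping a negative value at the left end and a nonnegative value at the right end. This takes $2t-1$ tests in all, and $i+1\ge2^{t-1}$. ∎

From now on we work below one leaf of this tree. We denote its integer by $i$ and its state by $X$.

The *clusters* of $x\in X$ are the $n-1-i$ sets with $\omega_S(x)>2i+3$. The clusters and the singletons are the *vertices* of a tree under inclusion, with root $[n]$. By (ii), this tree is latent on $X$. A cluster *separates* $a$ and $b$ if they lie in different children of it. We write $\operatorname{diam}S$ for the diameter of $\{x_a:a\in S\}$. The next lemma is proved in the Appendix.

**3.2. Lemma.** *There is $\kappa>0$ such that $|x_a-x_b|\ge\kappa\operatorname{diam}S$ whenever $x\in X$ and the cluster $S$ separates $a$ and $b$.*

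Let $(a,b)$ be the lexicographically first pair separated by $S$. We call it the *marked pair* of $S$, and we call $\sigma_S=\operatorname{sgn}(x_b-x_a)$ the *orientation* of $S$.

Suppose that $S$ also separates $c$ and $d$. By Lemma 3.2, $|\rho_{abc}|$ and $|\rho_{abd}|$ are at most $1/\kappa$, while
$$\rho_{abd}-\rho_{abc}=\frac{x_d-x_c}{x_b-x_a}$$
has absolute value at least $\kappa$. So the sign of this quotient is latent on each level set of the tree.

The tree together with all these signs is the *shape* of $x$. Thus **the shape is latent on $X$**. It gives the order of the children of each cluster $S$ up to a reversal, and the reversal is decided by $\sigma_S$.

Suppose that a rule assigns to each input in a state some of its clusters. We say that these clusters are *settled* if their list, together with their orientations, is latent on that state.

**3.3. Proposition.** *Let $X'\subset X$, and let $\mathcal A$ be a nonempty family of subsets of $[n]$, each with at least two elements. Suppose that for every $x\in X'$ the clusters containing a member of $\mathcal A$ form a chain, and let $S(x)$ be the smallest of them. Then for every latent $h:X'\to\{\pm1\}$ there is a single test with outcome $h\,\sigma_{S(x)}$ on $X'$. After this test $S(x)$ is settled.*

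*Proof.* Put $\delta=\operatorname{diam}S(x)$. Some member of $\mathcal A$ lies in $S(x)$, so it has diameter at most $\delta$. For any $A\in\mathcal A$, the smallest cluster $T\supset A$ contains $S(x)$ and separates two elements of $A$. Hence $\operatorname{diam}A\ge\kappa\operatorname{diam}T\ge\kappa\delta$. It follows that the regular function
$$G=\sum_{A\in\mathcal A}\Big(\sum_{a,b\in A}(x_a-x_b)^2\Big)^{-1}$$
satisfies $c_1\le G\delta^2\le c_2$ on $X'$, for some positive constants $c_1,c_2$.

For $a\ne b$ put
$$q_{ab}=\frac{x_b-x_a}{1+G\,(x_b-x_a)^2}.$$
For all pairs, $|q_{ab}|\le\delta/(2\sqrt{c_1})$. For the marked pair of $S(x)$, the number $q_{ab}$ has sign $\sigma_{S(x)}$, and $|q_{ab}|\ge\kappa\delta/(1+c_2)$.

The marked pair of $S(x)$ is latent. By Lemma 1.4, choose regular functions $g_{ab}$ that are within $\varepsilon$ of $1$ where $(a,b)$ is this pair, and within $\varepsilon$ of $0$ elsewhere on $X'$. For small $\varepsilon$, the sum $\sum g_{ab}q_{ab}$ has sign $\sigma_{S(x)}$ throughout $X'$. Now apply Corollary 1.5 (ii). On each resulting state, $\sigma_{S(x)}$ is a constant multiple of $h$, so it is latent. ∎

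In particular, let $z\in[n]$ and $2\le j\le n$, and let $\mathcal A$ consist of the $j$-element sets containing $z$. The chain condition is then automatic. So one test settles the smallest cluster that contains $z$ and has at least $j$ elements. We denote this cluster by $S(z,j)$.

The *heavy path* from a vertex $C$ is obtained by passing repeatedly to a largest child, ties being broken by the least index. It ends at a singleton, and it passes through every cluster in $C$ with more than $|C|/2$ elements. An index $a$ is *above* $C$ if $x_a>x_b$ for all $b\in C$. Put
$$E=\ell^2+2k\ell.$$

**3.4. Lemma.** *Let $1\le s\le n$. Suppose that on some state there is a latent vertex $C$, with $|C|\le s$, that contains the index of the $k$-th largest number. Suppose also that the clusters properly containing $C$ are settled. Then the $k$ largest numbers can be found in order with $s-1+E$ further tests.*

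*Proof.* The hypotheses imply that the set of indices above $C$ is latent.

If $s\ge2$, read the end $z$ of the heavy path from $C$. Then settle $S(z,j)$ for $\lfloor s/2\rfloor<j\le s$. This takes at most $\ell+s-\lfloor s/2\rfloor$ tests, and it settles all clusters in $C$ with more than $\lfloor s/2\rfloor$ elements.

Now descend from $C$ towards the $k$-th largest number, and stop at the first vertex with at most $\lfloor s/2\rfloor$ elements. Each step is determined by the order and the sizes of the children and by the number of indices above, so this vertex is latent. The hypotheses therefore hold with $\lfloor s/2\rfloor$ in place of $s$.

After at most $\ell$ rounds, and at most $s-1+\ell^2$ tests, we reach $s=1$. The set of indices of the $k$ largest numbers is then latent. Read it with $k\ell$ tests, and sort it by binary insertion with at most $k\ell$ comparisons. ∎

## 4. The $k$ largest numbers

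**4.1. Theorem.** *There is an absolute constant $n_0$ such that, for $n\ge n_0$ and $2\le k\le n^{1/5}$,*
$$n-1\le W_k(n)\le n+4+\lceil\log k\rceil.$$
*In particular, for large $n$ the two largest numbers can be found with $n+5$ tests.*

The lower bound is Proposition 2.4. For the upper bound put
$$\begin{gathered}\Lambda=E+4\ell+2,\qquad m=2\Lambda,\qquad r=2\ell+k,\\ m'=m+3k\ell\,(4k+r),\qquad H=4k\,(r\ell+3m'\ell).\end{gathered}\tag{4.2}$$
Then $m'+kH=O(k^4\ell^2+k^3\ell^3)$. We choose $n_0$ so that $m'+kH\le n$ throughout the range of the theorem.

The algorithm begins with the tree of Proposition 3.1, which uses at most $2\ell+1$ tests. Let
$$[n]=S_0\supset S_1\supset\cdots$$
be the heavy path from the root. We call it the *spine*. A cluster is *large* if it has more than $m$ elements. A *jump* is a large cluster $S_t$ of the spine with $|S_t|-|S_{t+1}|\ge\Lambda$. With one more test we read whether there is a jump.

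**4.3. Lemma.** *If there is a jump, the algorithm can be completed with at most $n$ tests in all.*

*Proof.* Let $S_t$ be the first jump. Read $s=|S_t|$ and the end $z$ of the spine. Then settle $S(z,j)$ for $s\le j\le n$. This settles $S_0,\dots,S_t$.

Descend from the root towards the $k$-th largest number, and let $C$ be the first vertex that is not one of $S_0,\dots,S_t$. It is latent. If $C$ is a child of $S_t$, then $|C|\le|S_{t+1}|\le s-\Lambda$. Otherwise $|C|<\Lambda\le s-\Lambda$, because $S_t$ is the first jump. By Lemma 3.4 the total number of tests is at most
$$(2\ell+2)+2\ell+(n-s+1)+(s-\Lambda-1+E)=n.\qquad∎$$

For the rest of this section we assume that there is no jump. Then a child of a large $S_t$ that is off the spine has fewer than $\Lambda$ elements. Hence all large clusters lie on the spine.

For $m<j\le n$, let $S(j)$ be the smallest cluster with at least $j$ elements. The *expected orientation* of a large cluster $S_t$ is the one that puts fewer elements of $S_t$ above $S_{t+1}$, or $+1$ in case of a tie. It depends only on the shape. Put $e_j=1$ if $S(j)$ has its expected orientation, and $e_j=-1$ otherwise.

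Apply Proposition 3.3 to the family of all $j$-element sets. It shows that for every latent sign $h$ there is a test with outcome $he_j$, and that this test settles $S(j)$.

An integer $j\in(m,n]$ is *idle* if no cluster has exactly $j$ elements. The tests with idle $j$ are not needed to settle the large clusters. Let $\iota$ be the number of idle integers.

Let $C_0$ and $C_1$ be the largest vertices of the spine with at most $m$ and at most $m'$ elements, respectively. Then $C_0\subset C_1$, and $|C_0|>m-\Lambda\ge k$. Let $B$ be the set of indices above $C_0$. Let $u$ be the number of clusters contained in $B$, and let $\gamma$ be the number of clusters contained in $C_0$, including $C_0$ itself. Put $d=m-1-\gamma$, so that $d\ge0$.

**4.4. Lemma.**

(i) *At most $2|B|$ of the signs $e_j$ equal $-1$.*

(ii) $\iota+d\ge i+u$.

*Proof.* A large cluster $S_t$ equals $S(j)$ for at most $|S_t|-|S_{t+1}|$ values of $j$. If its orientation is unexpected, then at least half of $S_t\setminus S_{t+1}$ lies in $B$. These sets are disjoint, which gives (i).

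There are $n-m-\iota$ large clusters. The large clusters, the clusters in $B$ and the clusters in $C_0$ form three disjoint families. Hence $n-1-i\ge(n-m-\iota)+u+\gamma$, which is (ii). ∎

We need a notation for messages. A *bracketed list* of length at most $b$ is a sequence of at most $b$ distinct indices, together with at most $b-1$ intervals of that sequence. For $1\le b<n$ such a list can be written, with padding, in $3b\ell$ bits. We identify bits with signs.

*Proof of Theorem 4.1.* The algorithm continues in five steps.

*Step 1. Choosing a block.* Fix $k$ disjoint blocks of $H$ integers in $(m',n]$. With $\lceil\log k\rceil$ tests, read the first block $I$ that contains the fewest idle integers. It contains at most $\lfloor\iota/k\rfloor$ of them. Let $\Sigma$ consist of the smallest
$$\min\big(\iota-\lfloor\iota/k\rfloor,\ r\big)$$
idle integers outside $I$. The set $\Sigma$ is latent.

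*Step 2. The first message.* This message has two parts. The first part is $\Sigma$, written in $r\ell$ bits. The second part is a bracketed list that describes the shape inside $C_1$. It lists the elements of $C_1$ in the order they would have if all orientations were $+1$, and it brackets the clusters contained in $C_1$.

The message is latent and has $r\ell+3m'\ell$ bits. Repeat each bit $4k$ times to obtain a word $(h_j)_{j\in I}$, and test $h_je_j$ for all $j\in I$.

Decode the outcomes by majority in each group of repetitions, with a fixed rule for ties. By Lemma 4.4 (i),
$$|B|<k\quad\Longrightarrow\quad\text{the first message is decoded correctly.}\tag{4.5}$$
The decoded string is constant on each state. So the event that it equals the first message is latent.

Let $\Sigma^*$ be the set named by the first part of the decoded string. If that part does not name a subset of $(m,n]\setminus I$ with at most $r$ elements, put $\Sigma^*=\emptyset$.

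*Step 3. The rest of the upper spine.* Test $e_j$ for all $j\in(m',n]$ outside $I\cup\Sigma^*$.

Consider the inputs on which the first message was decoded correctly. For these inputs $\Sigma^*=\Sigma$, so all clusters properly containing $C_1$ are now settled. Hence the set $B'\subset B$ of indices above $C_1$ is latent there. It is a union of children of these clusters, and the relative order of these children is latent too.

*Step 4. The second message.* Suppose that the first message was decoded correctly and that $|B'|<k$. Then the second message is a bracketed list of $B'$. It lists the elements in the order they would have if the orientations of the clusters contained in $B'$ were changed to $+1$, and it brackets those clusters. On all other inputs the second message is a fixed string.

This message is latent and has $3k\ell$ bits. Repeat each bit $4k+r$ times to obtain a word $(h_j)_{m<j\le m'}$. Test $h_je_j$ for all $j\in(m,m']$ outside $\Sigma^*$. At least $4k$ copies of each bit are used. So if $|B|<k$, majority decoding recovers this message as well.

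*Step 5. Finishing.* The event $|B|<k$ is now latent. Indeed, where the first message was decoded incorrectly, it is false by (4.5). Where it was decoded correctly, all large clusters are settled, so $B$ is latent. Read this event with one test.

Suppose that $|B|\ge k$. Test $e_j$ for the omitted $j\in\Sigma^*$, so that all large clusters are settled. The index of the $k$-th largest number lies in $B$. Hence it lies in a child of a large cluster that is off the spine. This child is latent and has fewer than $\Lambda$ elements. By Lemma 3.4 the total number of tests is at most
$$(2\ell+2)+\lceil\log k\rceil+(n-m)+1+(\Lambda-1+E)\le n.$$

Suppose that $|B|<k$. Both messages were decoded correctly, so both are constant on the state. Therefore the signs $h_j$ of Step 4 are constant, and so are the signs $e_j$ for $j\in(m,m']\setminus\Sigma$.

The first message gives the shape inside $C_1$. In particular it gives $C_0$ and the expected orientations of the large clusters in $C_1$. The signs $e_j$ then give their actual orientations. Together with the second message, this determines $B$ and the ordering of $B\cup C_0$, except for the orientations of the $u+\gamma$ clusters contained in $B$ or in $C_0$.

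Each of these clusters is now a fixed set, so one comparison finds its orientation. Since $|C_0|\ge k$, the ordering of $B\cup C_0$ gives the $k$ largest numbers in order.

It remains to count the tests in this last case. With $t=\lfloor\log(i+1)\rfloor$, their number is at most
$$\begin{aligned}&(2t+1)+1+\lceil\log k\rceil+(n-m-|\Sigma|)+1+u+\gamma\\ &\qquad=n+2+\lceil\log k\rceil+2t-(|\Sigma|+d-u).\end{aligned}$$
So it suffices to show that
$$|\Sigma|+d-u\ge2t-2.\tag{4.6}$$

Since $|B|<k$ and $k\ge2$, we have $u\le k-2$. If $|\Sigma|=r$, the left side of (4.6) is therefore at least $2\ell\ge2t$.

Otherwise $|\Sigma|=f(\iota)$, where $f(v)=v-\lfloor v/k\rfloor$ is nondecreasing. By Lemma 4.4 (ii),
$$|\Sigma|+d-u\ \ge\ f(\iota+d)-u\ \ge\ f(i+u)-u\ \ge\ i-\Big\lfloor\frac{i+k-2}{k}\Big\rfloor\ \ge\ \Big\lceil\frac i2\Big\rceil .$$
This proves (4.6) for $t=0$. For $t\ge1$ we have $i\ge2^t-1$, so $\lceil i/2\rceil\ge2^{t-1}\ge2t-2$. ∎

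**4.7. Remark.** We have not determined the exact value of $W_k(n)$ within the range of Theorem 4.1. Nor do we know whether the logarithmic term in the upper bound of Corollary 2.5 is needed for the median.

## 5. Small trees for the maximum

A decision tree of fixed degree that finds the maximum must have exponential size [GKY]. The tests of section 3 give much smaller trees.

**5.1. Theorem.** *The maximum of $n$ distinct real numbers can be found by a polynomial decision tree with $n^{O(\log n)}$ leaves.*

*Proof.* The tree of Proposition 3.1 has $n^{O(1)}$ leaves. Suppose that on some later state a latent vertex $C$, with $|C|\le s$, contains the index of the maximum. Initially $C=[n]$ and $s=n$. We show how to halve $s$ when $s\ge2$.

Read the end $z$ of the heavy path from $C$. For $j=s,s-1,\dots,\lfloor s/2\rfloor+1$, let $S=S(z,j)$, and let $S'$ be the child of $S$ containing $z$. At most one orientation of $S$ makes $S'$ its top child. Settle $S$ by Proposition 3.3, choosing $h$ so that this orientation, if it exists, gives the outcome $+$. Then read whether $S'$ is the top child, and pass to the next $j$ only if it is. Thus at most one of the four resulting states continues.

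The first $S$ contains $C$, and each later $S$ is either the previous $S$ or its top child. So every $S$ that we meet contains the index of the maximum.

Suppose that we stop because $S'$ is not the top child. Then $S$ cannot properly contain $C$, so it lies on the heavy path from $C$. Its top child is latent and has at most $s/2$ elements, since $S'$ is a largest child. If we never stop, then the last $S'$ contains the index of the maximum and has at most $\lfloor s/2\rfloor$ elements.

In either case we may replace $s$ by $\lfloor s/2\rfloor$. One such round multiplies the number of states by at most $n(3n+1)$. After at most $\ell$ rounds the index of the maximum is latent, and we read it. ∎

## Appendix: Proofs of two auxiliary statements

The first proof uses known ideas. It restricts the tree to a fan in the sense of [ABR], as in the real algebraic treatment of Rabin's theorem (*cf.* [MPR]), and then applies a divisibility argument of the kind used in [RV].

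*Proof of Proposition 2.4.* Take a tree of depth $q\le n-1$ that finds the $k$-th largest number. We may assume that no test is the zero polynomial. Let $D\ge2$ exceed the degrees of all the tests. For $\varepsilon\in\{\pm1\}^{n-1}$ and small $\tau>0$, consider the input
$$x_n=\tau,\qquad x_a=\tau+\varepsilon_a\tau^{D^a}\quad(1\le a<n).$$

Write a test as a polynomial in $x_n$ and the differences $x_a-x_n$. Distinct monomials give distinct powers of $\tau$. So for small $\tau$ the outcome is $\pm\prod_{a\in A}\varepsilon_a$, where the sign and the set $A$ depend only on the test. Fix $\tau$ small enough for all tests of the tree.

The vectors $\varepsilon$ that reach a given leaf are then the solutions of at most $q$ affine equations over $\mathbf F_2$. Their number is a multiple of $2^{n-1-q}$. The correct answer is $n$ for exactly $\binom{n-1}{k-1}$ vectors $\varepsilon$. Hence $2^{n-1-q}$ divides this binomial coefficient. ∎

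*Proof of Lemma 3.2.* If the lemma fails, there is a sequence in $X$ along which the tree, the cluster $S$ and the separated pair $a,b$ are constant, and $|x_a-x_b|/\operatorname{diam}S\to0$. We may assume that $|x_c-x_a|/\operatorname{diam}S$ converges for every $c\in S$. Let $S'$ be the set of $c\in S$ for which the limit is zero. It is a proper subset of $S$, it contains $a$ and $b$, and $\operatorname{diam}S'/\operatorname{diam}S\to0$.

Let $a'\in S'$ and $c\notin S'$. If $c\in S$, then $|x_c-x_{a'}|/\operatorname{diam}S$ has a positive limit. If $c\notin S$, then this ratio is at least $1/2$, because $\omega_S>1$. Hence $\omega_{S'}\to\infty$, and $S'$ is a cluster. So $a$ and $b$ lie in the same child of $S$, a contradiction. ∎
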